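\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Norms of characters and central lacunarity for compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of growth of the $L^p$-norms of the irreducible characters of a compact simple Lie group along every ray of highest weights, singular or not, for all $2\le p<\infty$. The answer, including the power of the logarithm, is read off from the facets of the affine Weyl group. We also find, for every compact simple Lie group, the exponents $p>2$ for which infinitely many irreducible characters are bounded in $L^p$. The critical exponent is $14/5$ in type $G_2$, it is $8/3$ in types $F_4$ and $E_8$, and it is $3$ in all other types. For arbitrary highest weights, we prove an explicit upper bound, which is sharp on all rays, and a two-sided estimate in terms of a character of a Levi subgroup. The latter shows that the size of the norm can depend on congruence properties of the highest weight.
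\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $G$ be a connected compact simple Lie group, and let $\chi_\la$ be its irreducible character of highest weight $\la$. With respect to the Haar probability measure, $\|\chi_\la\|_2=1$ and $\|\chi_\la\|_\infty$ is the dimension of the representation. The behaviour of the intermediate norms has been studied since the 1970s, because it governs the convergence of Fourier series on $G$ and the existence of lacunary sets in the dual of $G$; see Dooley \cite{dooley} and Giulini, Soardi and Travaglini \cite{gst}. The case of the multiples of a regular weight is classical: the norms stay bounded exactly when $p<2+2/h$, where $h$ is the Coxeter number.

Singular weights behave differently. It is shown in \cite{gst} that no infinite set of irreducible characters is bounded in $L^3$. For the classical groups, infinite sets that are bounded in $L^p$ are known to exist for every $p<3$ (see the account in \cite{zhang}). Recently, Zhang \cite{zhang} proved pointwise bounds and $L^p$-bounds for all highest weights of $\mathrm{SU}(3)$, and left the general case for future work. To our knowledge, neither the growth of the norms along singular rays for general $G$ nor the critical exponent of the exceptional groups has been determined. In this article, we settle both questions.\\

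Let $\Phi$ be the root system of $G$, with simple roots $\Pi=\{\al_1,\dots,\al_r\}$, and let $\ft$ be the Lie algebra of the maximal torus. For $J\subset\Pi$, let $\Phi_J$ be the set of roots in the span of $J$. For a symmetric set $\Sigma$ of roots, let $N(\Sigma)$ be the number of positive roots in $\Sigma$, and put $\dim\Sigma=\rk\Sigma+2N(\Sigma)$. The hyperplanes $\{\al=k\}$, with $\al\in\Phi$ and $k\in\Z$, partition $\ft$ into facets. We write $F\le F'$ if $F$ lies in the closure of $F'$, and we let $\Phi_F$ be the set of roots that take an integer value on $F$. Thus the $\Phi_F$ are the root systems of the centralizers of elements of $G$. Put
\[
 E_p(F,J)=p\,N(\Phi_F\setminus\Phi_J)-\dim\Phi_F,\qquad e_p(J)=\max_F E_p(F,J).
\]
Let $\kappa_p(J)$ be the largest number of terms in a chain $F_1<\dots<F_\kappa$ of facets that all attain this maximum, and define
\[
 \Lambda_{p,J}(x)=x^{e_p(J)}(1+\log x)^{\kappa_p(J)-1},\qquad x\ge1.
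\]

\begin{theoremA}\label{thm:rays}
Let $2\le p<\infty$, let $\la$ be a non-zero dominant weight, and let $J$ be the set of simple roots orthogonal to $\la$. Then
\[
 \|\chi_{n\la}\|_p^p\asymp\Lambda_{p,J}(n),\qquad n\ge1.
\]
\end{theoremA}

The proof gives the same estimate uniformly over all weights whose non-zero coordinates are of comparable size (Theorem \ref{thm:faces}). The facets that attain the maximum need not have a central element in their closure (Remark \ref{rem:examples}), so an analysis near the identity does not suffice.

For $p>2$, a set of irreducible characters is a \emph{central $\Lambda(p)$-set} if the norms of $L^p$ and $L^2$ are equivalent on its linear span. Put
\[
 p_G=\begin{cases}
 3 & \text{if $G$ is of type } A_r,\ B_r,\ C_r,\ D_r,\ E_6 \text{ or } E_7,\\
 14/5 & \text{if $G$ is of type } G_2,\\
 8/3 & \text{if $G$ is of type } F_4 \text{ or } E_8.
 \end{cases}
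\]

\begin{theoremA}\label{thm:lac}
For $2<p<\infty$, the following are equivalent:
\begin{enumerate}[(i)]
\item some infinite set of irreducible characters of $G$ is bounded in $L^p(G)$;
\item $G$ has an infinite central $\Lambda(p)$-set;
\item $p<p_G$.
\end{enumerate}
Moreover, $\|\chi_\la\|_{p_G}^{p_G}\gtrsim\log(2+|\la|)$ for all $\la$.
\end{theoremA}

Hence the exponent $3$ is the correct one exactly when the simply connected form of $G$ has non-trivial center. The new cases are the five exceptional types, but the proof covers all types.\\

Both theorems rest on estimates that hold for every highest weight. Let $\rho$ be the half-sum of the positive roots, and put $\mu=\la+\rho$ and $m_i=\langle\mu,\al_i^\vee\rangle\ge1$. Let $A^J_\mu$ be the Weyl numerator of the Levi subgroup attached to $J$, and let $d_\al(y)$ be the distance from $\al(y)$ to $\Z$. The precise conventions are in Section \ref{subsec:characters}.

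\begin{theoremA}\label{thm:general}
Let $2\le p<\infty$, let $\la$ be any dominant weight, and put $n=\max_i m_i$.
\begin{enumerate}[(i)]
\item Number the simple roots so that $m_1\ge\dots\ge m_r$, and put $m_{r+1}=1$ and $J_k=\{\al_{k+1},\dots,\al_r\}$. Then
\[
 \|\chi_\la\|_p^p\lesssim\prod_{k=1}^r\Lambda_{p,J_k}\Big(\frac{m_k}{m_{k+1}}\Big).
\]
\item Let $B\ge1$ and $J\subsetneq\Pi$, and suppose that $m_i\ge n/B$ whenever $\al_i\notin J$. Then
\[
 \|\chi_\la\|_p^p\asymp\int_T|A^J_\mu(y)|^p\prod_{\al>0}\Big(d_\al(y)+\frac1n\Big)^{2-p}dy.
\]
\end{enumerate}
The implied constants depend only on $G$, $p$ and $B$.
\end{theoremA}

Part (ii) applies to every $\la$, with $B=1$, if $J$ omits just one simple root at which $m_i$ is maximal. Part (i) is an upper bound for all groups and all weights, and it is attained on every ray. We do not obtain a closed formula for the order of $\|\chi_\la\|_p$ at an arbitrary weight. In fact, no formula that involves only the orders of magnitude of the $m_i$ can exist: already for $G_2$, the order depends on a congruence modulo $3$ (Remark \ref{rem:G2}).

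The main idea is to split the Weyl numerator according to the cosets of a parabolic subgroup of the Weyl group, and to isolate one coset by a convolution at scale $1/n$. This convolution is bounded once the singular weight in the Weyl integration formula is regularized at the same scale. Such regularizations are familiar from weighted polynomial inequalities \cite{mt}. The pointwise bound that we use (Proposition \ref{prop:pointwise}) is the compact counterpart of estimates of Cowling and Nevo \cite{cn} for complex groups, and bounds of this kind for $\mathrm{SU}(3)$ are in \cite{zhang}. We include a short proof of it.

Section \ref{sec:prelim} fixes notation and contains two counting lemmas. Theorems \ref{thm:general} and \ref{thm:rays} are proved in Section \ref{sec:growth}, and Theorem \ref{thm:lac} in Section \ref{sec:lac}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Roots and characters}\label{subsec:characters}
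We refer to \cite{bourbaki} for root systems and affine Weyl groups. Norms of characters do not change when we pass to a finite cover, so in all estimates we take $G$ simply connected. Its maximal torus is then $T=\ft/Q^\vee$, where $Q^\vee$ is the coroot lattice, and we regard functions on $T$ as periodic functions on $\ft$. For a weight $\nu$, put $e^\nu(y)=\exp(2\pi i\,\nu(y))$. We fix a Euclidean norm on $\ft$ that is invariant under the Weyl group $W$, and we abbreviate $N=N(\Phi)$. The notation $X\lesssim Y$ means $X\le CY$, with a constant $C$ that depends only on $G$, $p$ and the parameters that have been fixed. We write $X\asymp Y$ if $X\lesssim Y\lesssim X$.

For $J\subset\Pi$, let $W_J$ be the Weyl group of $\Phi_J$, and put
\[
 A^J_\mu=\sum_{w\in W_J}\det(w)\,e^{w\mu},\qquad A_\mu=A_\mu^\Pi.
\]
The function $A^J_\mu$ vanishes at $y$ if $\al(y)\in\Z$ for some $\al\in\Phi_J$. For $J'\subset J$, we have
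\begin{equation}\label{eq:cosets}
 A^J_\mu(y)=\sum_{w\in W_J/W_{J'}}\det(w)\,A^{J'}_\mu(w^{-1}y).
\end{equation}
Weyl's denominator formula gives
\begin{equation}\label{eq:denominator}
 |A^J_\rho|=\prod_{\al\in\Phi_J^+}|2\sin\pi\al|\asymp\prod_{\al\in\Phi_J^+}d_\al,
\end{equation}
and his character and integration formulas give
\begin{equation}\label{eq:weyl}
 \|\chi_\la\|_p^p=\frac1{|W|}\int_T|A_\mu|^p\,|A_\rho|^{2-p},\qquad\mu=\la+\rho.
\end{equation}
For $\al>0$, put $m_\al=\langle\mu,\al^\vee\rangle$. This number is at least, and is comparable to, the largest $m_i$ such that $\al_i$ occurs in $\al$. If $w=s_{i_1}\cdots s_{i_k}$ is a reduced expression, then
\begin{equation}\label{eq:telescope}
 \mu-w\mu=\sum_{j=1}^k m_{i_j}\,s_{i_1}\cdots s_{i_{j-1}}\al_{i_j},
\end{equation}
and all roots on the right are positive. Finally, for $n\ge1$ and $x,y\in\ft$,
\begin{equation}\label{eq:moderate}
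 d_\al(y+x/n)+1/n\lesssim(1+|x|)\big(d_\al(y)+1/n\big).
\end{equation}

\subsection{A dyadic decomposition of the alcoves}
The open facets are called alcoves; they are the facets with $\Phi_F=\emptyset$. We fix $|W|$ alcoves that represent all alcoves modulo $Q^\vee$. Up to a null set, $T$ is their disjoint union. Sums over alcoves are always taken over these representatives.

\begin{definition}
A \emph{flag} in an alcove $C$ is a sequence $\mathbf F=(F_1\le F_2\le\cdots)$ of facets such that $F_u=C$ for all large $u$.
\end{definition}

\begin{lemma}\label{lem:cells}
Every alcove $C$ can be partitioned into cells $C(\mathbf F)$, indexed by the flags in $C$, such that
\[
 \operatorname{vol}C(\mathbf F)\asymp\prod_{u\ge1}2^{-\rk\Phi_{F_u}},\qquad
 d_\al\asymp2^{-\#\{u\,:\,\al\in\Phi_{F_u}\}}\ \text{ on } C(\mathbf F).
\]
\end{lemma}
\begin{proof}
By symmetry, we may take the fundamental alcove $C=\{a_0>0,\dots,a_r>0\}$. Here $a_i=\al_i$ for $i\ge1$, and $a_0=1-\theta$, where $\theta$ is the highest root. We have $\sum_ic_ia_i=1$ for positive integers $c_i$ with sum $h$. The facets $F\le C$ correspond to the proper subsets $I\subset\{0,\dots,r\}$, where $I$ lists the $a_i$ that vanish on $F$, and $\rk\Phi_F=|I|$.

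For $y\in C$ and $u\ge1$, let $I_u=\{i: a_i(y)\le2^{-u}/h\}$. This is a proper subset, because some $a_i(y)$ is at least $1/h$. So $y$ determines a flag, and we let $C(\mathbf F)$ be the set of points with flag $\mathbf F$. With $u_i=\#\{u:i\in I_u\}$, we have $a_i\asymp2^{-u_i}$ on this set.

Choose $j$ with $u_j=0$, and use the $a_i$ with $i\ne j$ as coordinates. This gives the upper bound for the volume. Conversely, if $2^{-u_i-1}/h<a_i\le2^{-u_i}/h$ for all $i\ne j$, then $a_j\ge1/h$, and the point lies in $C(\mathbf F)$. This gives the lower bound.

For $\al>0$, both $\al$ and $1-\al$ are combinations of the $a_i$ with non-negative integer coefficients, and $d_\al$ is the smaller of these two functions on $C$. The root $\al$ belongs to $\Phi_{F_u}$ exactly when one of the two combinations involves only indices in $I_u$. The estimate for $d_\al$ follows.
\end{proof}

\subsection{Sums over chains of facets}
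For $J\subset\Pi$ and an integer $L\ge0$, put
\[
 S(J,L)=\sum_C\ \sum_{F_1\le\dots\le F_L\le C}2^{E_p(F_1,J)+\dots+E_p(F_L,J)}.
\]

\begin{lemma}\label{lem:chains}
We have $S(J,L)\asymp\Lambda_{p,J}(2^L)$.
\end{lemma}
\begin{proof}
Write $e=e_p(J)$ and $\kappa=\kappa_p(J)$. A sequence in the sum is obtained from one of finitely many strict chains $F^1<\dots<F^k$ by repeating $F^j$ exactly $l_j$ times, where $\sum_j l_j=L$. Its contribution is $2^{eL}\prod_j2^{-\delta_jl_j}$, where $\delta_j=e-E_p(F^j,J)\ge0$. The sums over the $l_j$ with $\delta_j>0$ are convergent geometric series. At most $\kappa$ of the $\delta_j$ vanish, so there are at most $(1+L)^{\kappa-1}$ choices for the remaining $l_j$. This proves the upper bound.

For the lower bound, take a chain of $\kappa$ facets that attain the maximum. After a translation by $Q^\vee$, it lies in the closure of one of our alcoves. It yields $\binom{L+\kappa-1}{\kappa-1}$ sequences, each of which contributes $2^{eL}$.
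\end{proof}

\section{The growth of the norms}\label{sec:growth}
We begin with a quantitative form of division by the Weyl denominator.

\begin{lemma}\label{lem:division}
Fix $C_0>0$ and $M>r$. Let $J\subset\Pi$ and $n\ge1$. Let $f$ be a trigonometric polynomial on $T$ whose frequencies have norm at most $C_0n$, and which vanishes on every hyperplane $\{\al=k\}$ with $\al\in\Phi_J$ and $k\in\Z$. Then
\[
 |f(y)|\lesssim\prod_{\al\in\Phi_J^+}\min\big(1,n\,d_\al(y)\big)\int_\ft|f(y+x/n)|\,(1+|x|)^{-M}dx.
\]
\end{lemma}
\begin{proof}
Put $g(x)=f(y+x/n)$, and denote the integral on the right by $I$. The frequencies of $g$ lie in a fixed ball, so $g=g*\psi$ for a fixed Schwartz function $\psi$. Hence any given derivative of $g$ is $\lesssim I$ on any given ball about the origin.

Let $\beta_1,\dots,\beta_k$ be the roots $\beta\in\Phi_J^+$ with $n\,d_\beta(y)\le1$. For each $j$, there is an affine function $\ell_j=\beta_j+b_j$, with $|b_j|=n\,d_{\beta_j}(y)$, such that $g$ vanishes on the hyperplane $H_j=\{\ell_j=0\}$. These hyperplanes are distinct. If a smooth function $\varphi$ vanishes on $H_j$, and $v=\beta_j^\vee/2$, then
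\[
 \frac{\varphi(x)}{\ell_j(x)}=\int_0^1(\partial_v\varphi)\big(x-t\,\ell_j(x)v\big)\,dt.
\]
So the quotient is smooth, and its derivatives on a ball are bounded in terms of those of $\varphi$ on a larger ball. By continuity, it vanishes on every other $H_i$ on which $\varphi$ vanishes. Dividing $g$ successively by $\ell_1,\dots,\ell_k$ and evaluating at $0$, we obtain $|g(0)|\lesssim|b_1\cdots b_k|\,I$.
\end{proof}

\begin{proposition}\label{prop:pointwise}
For all dominant weights $\la$ and all $y\in\ft$,
\[
 |\chi_\la(y)|\lesssim\sum_{w\in W}\prod_{\al>0}\min\big(m_\al,\,d_{w\al}(y)^{-1}\big).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:denominator}, it suffices to prove the case $J=\Pi$ of the inequality
\begin{equation}\label{eq:induction}
 |A^J_\mu(y)|\lesssim\sum_{w\in W_J}\prod_{\al\in\Phi_J^+}\min\big(1,m_\al d_{w\al}(y)\big).
\end{equation}
We use induction on $J$, the case $J=\emptyset$ being trivial. Choose $\al_i\in J$ with $n=m_i$ maximal, and let $J'=J\setminus\{\al_i\}$. By \eqref{eq:cosets}, the induction hypothesis and \eqref{eq:moderate},
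\[
 |A^J_\mu(y+x/n)|\lesssim(1+|x|)^N\sum_{w\in W_J}\prod_{\al\in\Phi_{J'}^+}\min\big(1,m_\al(d_{w\al}(y)+1/n)\big).
\]
By \eqref{eq:telescope}, the frequencies of $e^{-\mu}A^J_\mu$ have norm $\lesssim n$. We apply Lemma \ref{lem:division} to this function with $M=N+r+1$. Since $W_J$ permutes $\Phi_J$, we get
\[
 |A^J_\mu(y)|\lesssim\sum_{w\in W_J}\ \prod_{\al\in\Phi_J^+}\min\big(1,n\,d_{w\al}(y)\big)\prod_{\al\in\Phi_{J'}^+}\min\big(1,m_\al(d_{w\al}(y)+1/n)\big).
\]
For $\al\in\Phi_J^+\setminus\Phi_{J'}$, we have $n\le m_\al$. For $\al\in\Phi_{J'}^+$, we use the inequality
\[
 \min(1,nd)\,\min\big(1,m(d+1/n)\big)\le2\min(1,md),
\]
which is checked separately for $nd\le1$ and $nd\ge1$. This proves \eqref{eq:induction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(i) By Proposition \ref{prop:pointwise} and the $W$-invariance of the measure,
\begin{equation}\label{eq:majorant}
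 \|\chi_\la\|_p^p\lesssim\int_T\prod_{\al>0}\min(m_\al,d_\al^{-1})^p\,d_\al^2.
\end{equation}
For $u\ge1$, let $J(u)=\{\al_i:m_i<2^u\}$. Then $m_\al\asymp2^{\#\{u\,:\,\al\notin\Phi_{J(u)}\}}$. For a flag $\mathbf F$, the sets $\{u:\al\notin\Phi_{J(u)}\}$ and $\{u:\al\in\Phi_{F_u}\}$ are initial segments of the positive integers. So, by Lemma \ref{lem:cells},
\[
 \min(m_\al,d_\al^{-1})\asymp2^{\#\{u\,:\,\al\in\Phi_{F_u}\setminus\Phi_{J(u)}\}}\quad\text{on } C(\mathbf F),
\]
and the contribution of this cell to \eqref{eq:majorant} is comparable to $\prod_u2^{E_p(F_u,J(u))}$.

We have $J(u)=J_k$ when $m_{k+1}<2^u\le m_k$, which happens for $L_k=\log_2(m_k/m_{k+1})+O(1)$ values of $u$. For $2^u>m_1$, we have $J(u)=\Pi$. Since $E_p(F,\Pi)=-\dim\Phi_F$ is negative unless $F$ is an alcove, the sum over this last part of the flag converges. Dropping the order relations between consecutive ranges of $u$, we bound the sum over all flags by a constant times $\prod_kS(J_k,L_k)$. Now apply Lemma \ref{lem:chains}.

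(ii) Put
\[
 \omega_n=\prod_{\al>0}(d_\al+1/n)^{2-p},\qquad\|f\|_*=\Big(\int_T|f|^p\omega_n\Big)^{1/p}.
\]
It follows from \eqref{eq:moderate} that
\begin{equation}\label{eq:translation}
 \|f(\,\cdot+x/n)\|_*\lesssim(1+|x|)^N\|f\|_*.
\end{equation}
We first show that $\|\chi_\la\|_p\asymp\|A_\mu\|_*$. As $p\ge2$, we have $\omega_n\lesssim|A_\rho|^{2-p}$, so \eqref{eq:weyl} gives $\|A_\mu\|_*\lesssim\|\chi_\la\|_p$. For the converse, note that $\min(1,nd)^p\,d^{2-p}\lesssim(d+1/n)^{2-p}$ for $d>0$. Hence Lemma \ref{lem:division}, applied to $A_\mu$ with $M=N+r+1$, yields
\[
 |A_\mu(y)|^p|A_\rho(y)|^{2-p}\lesssim\Big(\int_\ft|A_\mu(y+x/n)|(1+|x|)^{-M}dx\Big)^p\omega_n(y).
\]
Minkowski's inequality and \eqref{eq:translation} give $\|\chi_\la\|_p\lesssim\|A_\mu\|_*$.

It remains to show that $\|A_\mu\|_*\asymp\|A^J_\mu\|_*$. The bound $\lesssim$ follows from \eqref{eq:cosets}, because $\omega_n$ is $W$-invariant. For the other bound, let $z\in\ft$ satisfy $\al_i(z)=0$ for $\al_i\in J$ and $\al_i(z)=B$ for $\al_i\notin J$. If $w\in W_J$, then $(\mu-w\mu)(z)=0$. If $w\notin W_J$, consider in \eqref{eq:telescope} the first index $j$ with $\al_{i_j}\notin J$. The corresponding root takes the value $B$ at $z$, and all other terms are non-negative at $z$. Hence $(\mu-w\mu)(z)\ge Bm_{i_j}\ge n$.

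Fix a Schwartz function $\psi$ on $\R$ whose Fourier transform equals $1$ at $0$ and vanishes outside $(-1,1)$. By the previous paragraph,
\[
 (e^{-\mu}A^J_\mu)(y)=\int_\R(e^{-\mu}A_\mu)(y+tz/n)\,\psi(t)\,dt.
\]
Minkowski's inequality and \eqref{eq:translation} now give $\|A^J_\mu\|_*\lesssim\|A_\mu\|_*$.
\end{proof}

The next result contains Theorem \ref{thm:rays}, since the non-zero coordinates of $n\la$ are comparable to $n$.

\begin{theorem}\label{thm:faces}
Let $2\le p<\infty$, $B\ge1$ and $J\subsetneq\Pi$. Suppose that $\la$ is orthogonal to $J$, and that $m_i\ge n/B$ for $\al_i\notin J$, where $n=\max_im_i$. Then $\|\chi_\la\|_p^p\asymp\Lambda_{p,J}(n)$, with constants that depend only on $G$, $p$ and $B$.
\end{theorem}
\begin{proof}
We have $m_i=1$ for $\al_i\in J$, so we can number the simple roots in Theorem \ref{thm:general}(i) with those of $J$ last. Then the factor with $J_k=J$ is comparable to $\Lambda_{p,J}(n)$, and all other factors are bounded. This is the upper bound.

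As $\la$ is fixed by $W_J$, we have $A^J_\mu=e^\la A^J_\rho$. So Theorem \ref{thm:general}(ii) and \eqref{eq:denominator} give
\[
 \|\chi_\la\|_p^p\asymp\int_T\prod_{\al\in\Phi_J^+}d_\al^p\ \prod_{\al>0}(d_\al+1/n)^{2-p}.
\]
Put $L=\lfloor\log_2n\rfloor$, and keep only the cells $C(\mathbf F)$ with $F_u=C$ for $u>L$. On such a cell, $d_\al\gtrsim1/n$ for all $\al$, so the integrand is comparable to $\prod_{\al>0}d_\al^2\prod_{\al\in\Phi^+\setminus\Phi_J}d_\al^{-p}$. By Lemma \ref{lem:cells}, the cell contributes $\asymp\prod_{u\le L}2^{E_p(F_u,J)}$. Hence $\|\chi_\la\|_p^p\gtrsim S(J,L)$, and Lemma \ref{lem:chains} finishes the proof.
\end{proof}

\begin{remark}\label{rem:examples}
For the symmetric powers of the standard representation of $\mathrm{SU}(r+1)$, only one component of $\Phi_F$ can contain roots outside $\Phi_J$. If it is of type $A_k$, it contains $k$ such positive roots. Hence
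\[
 e_p(J)=\max_{0\le k\le r}k(p-k-2),
\]
and a factor $1+\log n$ appears exactly for $p=3,5,\dots,2r+1$.

For the spherical harmonics of $\mathrm{SO}(2r+1)$, the relevant subsystems are those of the subgroups $\mathrm{SO}(m)$, and one finds
\[
 e_p(J)=\max\Big(0,\ \max_{3\le m\le2r+1}\Big(p(m-2)-\binom m2\Big)\Big).
\]
If $2a-1<p<2a$ with $2\le a\le r$, the maximum is attained only for $m=2a$. The corresponding subsystem, of type $D_a$, is not the intersection of $\Phi$ with a subspace. It therefore does not occur as $\Phi_F$ for a facet $F$ whose closure contains a central element.
\end{remark}

\begin{remark}\label{rem:G2}
Let $G$ be of type $G_2$, with $\al_1$ short. Fix $m_1=m$, and let $m_2\to\infty$. By Theorem \ref{thm:general}(ii) with $J=\{\al_1\}$, the characters stay bounded in $L^p$ if and only if
\[
 \int_T|\sin\pi m\al_1|^p\prod_{\al>0}d_\al^{2-p}<\infty.
\]
Let $p<3$. Then divergence can only occur at the origin or at a vertex $F$ with $\Phi_F$ of type $A_2$. By homogeneity, the integral converges at the origin exactly when $p<14/5$. At a vertex of type $A_2$, we have $\al_1\equiv\pm1/3$ modulo $\Z$. If $3\nmid m$, the sine does not vanish there, and the integral converges exactly when $p<8/3$. If $3\mid m$, the sine vanishes there, and the integral converges.

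So the characters stay bounded exactly for $p<8/3$ if $3\nmid m$, and exactly for $p<14/5$ if $3\mid m$. In particular, the bound of Theorem \ref{thm:general}(i) is not attained at every weight.
\end{remark}

\section{The critical exponent for central lacunarity}\label{sec:lac}
For a non-zero dominant weight $\la$, let $\Phi^\la$ be the set of roots orthogonal to $\la$, and put
\[
 p(\la)=\min_F\frac{\dim\Phi_F}{N(\Phi_F\setminus\Phi^\la)},
\]
where $F$ runs through the facets for which the denominator is non-zero.

\begin{corollary}\label{cor:threshold}
For $2\le p<\infty$, the sequence $(\chi_{n\la})_n$ is bounded in $L^p$ if and only if $p<p(\la)$.
\end{corollary}
\begin{proof}
Let $J=\Pi\cap\Phi^\la$, so that $\Phi_J=\Phi^\la$. Alcoves have $E_p(F,J)=0$. If $p<p(\la)$, all other facets have $E_p(F,J)<0$, so $e_p(J)=0$ and $\kappa_p(J)=1$. If $p\ge p(\la)$, some facet that is not an alcove has $E_p(F,J)\ge0$, so $e_p(J)>0$ or $\kappa_p(J)\ge2$. Now apply Theorem \ref{thm:rays}.
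\end{proof}

We use the following theorem of Vinberg (see \cite[Chapter X]{knapp}). If $\fs=\bigoplus_{k\in\Z}\fs_k$ is a graded complex semisimple Lie algebra, then the adjoint group of $\fs$ has a connected subgroup with Lie algebra $\fs_0$, and this subgroup has an open orbit in $\fs_1$. In particular, $\dim\fs_0\ge\dim\fs_1$.

Recall that a non-zero dominant weight $\la$ is minuscule if $|\langle\la,\al^\vee\rangle|\le1$ for all roots $\al$. Minuscule weights exist in all types except $G_2$, $F_4$ and $E_8$.

\begin{proposition}\label{prop:goodrays}
If $\la$ is minuscule, then $p(\la)\ge3$. If $\la$ is the highest short root, then $p(\la)\ge8/3$, and in type $G_2$ we have $p(\la)\ge14/5$. Here all roots count as short in the simply laced types.
\end{proposition}
\begin{proof}
The numerator and the denominator in the definition of $p(\la)$ are additive over the irreducible components of $\Phi_F$. So it suffices to compare $\dim\Sigma$ with $q=N(\Sigma\setminus\Phi^\la)$ for such a component $\Sigma$. Let $\fs$ be the simple Lie algebra with root system $\Sigma^\vee$, graded by giving the root space of $\al^\vee$ the degree $\langle\la,\al^\vee\rangle$. Then $\dim\fs=\dim\Sigma$ and $q=\sum_{k>0}\dim\fs_k$.

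If $\fs_k=0$ for all $k\ge2$, Vinberg's theorem gives
\[
 \dim\Sigma=\dim\fs_0+2\dim\fs_1\ge3q.
\]
This covers the minuscule case.

If $\la$ is a short root, then $|\langle\la,\al^\vee\rangle|\le1$ unless $\al=\pm\la$. So the only remaining case is $\la\in\Sigma$, and then $\dim\fs_2=1$ and $q=\dim\fs_1+1$. Hence
\[
 \dim\Sigma\ge3\dim\fs_1+2=3q-1,
\]
which is at least $8q/3$ if $q\ge3$. If $q\le2$, then either $\Sigma$ is of type $A_1$ and $\dim\Sigma=3q$, or $\dim\Sigma\ge8$.

Finally, $\Phi_F$ is closed under sums that are roots. In type $G_2$, a component containing a short root is therefore of type $A_1$ or equal to $\Phi$. In the latter case, $\dim\Sigma=14$ and $q=5$.
\end{proof}

The converse has to cover all sequences of weights, not only rays. For the rest of this section, let $\la$ be arbitrary, choose $i$ with $n=m_i$ maximal, and put $J=\Pi\setminus\{\al_i\}$.

\begin{lemma}\label{lem:transversal}
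Let $2\le p<\infty$. Let $\Sigma$ be the intersection of $\Phi$ with a linear subspace, and suppose that $\Sigma\cap\Phi_J=\emptyset$. Then
\[
 \|\chi_\la\|_p^p\gtrsim\int_T\prod_{\al\in\Sigma^+}(d_\al+1/n)^{2-p}.
\]
\end{lemma}
\begin{proof}
Denote the integrand by $\omega$. Since $p\ge2$, we have $\omega\lesssim\omega_n$, so $\|\chi_\la\|_p^p\gtrsim\int_T|A^J_\mu|^p\omega$ by Theorem \ref{thm:general}(ii).

Let $Z\subset T$ be the subtorus whose Lie algebra is the annihilator of $\Sigma$. Choose $z$ in this Lie algebra such that $\al(z)\ne0$ for all roots $\al\notin\Sigma$. Then $z$ is regular for $\Phi_J$, so the function $\nu\mapsto\nu(z)$ attains its maximum on the orbit $W_J\mu$ at a single point $\nu_0$. Thus no other term of $A^J_\mu$ has the same restriction to $Z$ as $e^{\nu_0}$. It follows that, for every $y$, the function $\zeta\mapsto A^J_\mu(y+\zeta)$ on $Z$ has a Fourier coefficient of modulus $1$. Hence
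\[
 \int_Z|A^J_\mu(y+\zeta)|^p\,d\zeta\ge1.
\]
As $\omega$ is $Z$-invariant, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:log}
For every dominant weight $\la$, we have $\|\chi_\la\|_{p_G}^{p_G}\gtrsim\log(2+|\la|)$.
\end{proposition}
\begin{proof}
We have $n\asymp1+|\la|$ and $\|\chi_\la\|_{p_G}\ge1$, so we may assume that $n$ is large. If $p_G=3$, we apply Lemma \ref{lem:transversal} to $\Sigma=\{\pm\al_i\}$ and get the lower bound $\int_0^{1/2}(t+1/n)^{-1}dt\asymp\log n$.

In types $F_4$ and $E_8$, we claim that there are positive roots $\beta$, $\gamma$ and $\beta+\gamma$ of equal length, such that $\al_i$ occurs in both $\beta$ and $\gamma$.

In type $E_8$, every coefficient of the highest root is at least $2$. So there is a root $\delta$ in which $\al_i$ has coefficient $2$, and we take one of minimal height. Some $\delta-\al_j$ is a positive root, and minimality forces $j=i$. We take $\beta=\al_i$ and $\gamma=\delta-\al_i$.

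In type $F_4$, write roots by their coefficients in the numbering of \cite{bourbaki}. The relation $1220+1122=2342$ between long roots works for $i=1,2,3$. The relation $0121+1111=1232$ between short roots works for $i=4$. This proves the claim.

The roots in the plane spanned by $\beta$ and $\gamma$ form a system $\Sigma$ of type $A_2$ that is disjoint from $\Phi_J$. The map $(\beta,\gamma)\colon T\to(\R/\Z)^2$ preserves Haar measure. So Lemma \ref{lem:transversal} with $p=8/3$ gives
\[
 \|\chi_\la\|_{8/3}^{8/3}\gtrsim\int_0^{1/4}\!\!\int_0^{1/4}(a+b+1/n)^{-2}\,da\,db\asymp\log n.
\]

In type $G_2$, write $J=\{\beta\}$, and use $a=\beta(y)$ and $b=\al_i(y)$ as coordinates on $T$. Then $|A^J_\mu|=2|\sin\pi m_\beta a|$. Let $s$ be a power of $2$ with $1/n\le s\le1/4$. On the square $s\le a,b\le2s$, we have $\omega_n\gtrsim s^{6(2-p)}$, and
\[
 \int_s^{2s}|\sin\pi m_\beta a|^p\,da\gtrsim s\min(1,m_\beta s)^p\ge s^{p+1}.
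\]
So this square contributes $\gtrsim s^{2+p+6(2-p)}=s^{14-5p}$ to the integral in Theorem \ref{thm:general}(ii). For $p=14/5$, the sum over $s$ is $\gtrsim\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lac}]
The last assertion is Proposition \ref{prop:log}. Since the norms increase with $p$, it shows that (i) implies (iii).

Suppose that (iii) holds. By Proposition \ref{prop:goodrays}, there is a non-zero dominant weight $\la$ with $p<p(\la)$. By Corollary \ref{cor:threshold}, the characters $\chi_{n\la}$ are bounded in $L^p$. Infinitely many of the weights $n\la$ lie in the root lattice, so the corresponding characters are characters of $G$ even if $G$ is not simply connected. This gives (i).

Clearly, (ii) implies (i). Conversely, an orthonormal sequence that is bounded in $L^p$ converges weakly to $0$ in $L^p$, and its $L^p$-norms are at least $1$. By a theorem of Kadec and Pe{\l}czy\'nski \cite{kp}, for $2<p<\infty$ such a sequence has a subsequence $(f_k)$ that is equivalent in $L^p$ to the unit vector basis of $\ell^2$ or of $\ell^p$. In both cases,
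\[
 \Big\|\sum_kc_kf_k\Big\|_p\lesssim\Big(\sum_k|c_k|^2\Big)^{1/2}=\Big\|\sum_kc_kf_k\Big\|_2.
\]
So (i) implies (ii).
\end{proof}

\end{document}
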